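\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\begin{center}
{\LARGE\bf Nucleon Spin Levels and Quantum Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We bound the deformation parameter of the quark model with $SU_q(2)$ spin and
$SU_q(3)$ flavour symmetry. For real $q\neq1$, the magnetic interaction between
the quarks splits the two spin states of a nucleon in zero external field. We
obtain this splitting in closed form. Spin precession in weak fields then
replaces the known interval $0.9<q<1.1$ by $|q-1|<4\times10^{-9}$, for any
direction of the deformation axis. We also calculate the vector coupling of
neutron decay, which excludes the best fits found when flavour alone is deformed.
\end{abstract}

\section{Introduction}

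Quantum groups \cite{D,J} have been applied to hadrons for three decades, but
the parameter $q$ of the deformed baryon wave functions is still poorly known.
Kazemi Tabatabaei \cite{KT} observed that braid statistics ties a deformation of
flavour to a deformation of spin. A fit to the magnetic moments in that model
gave $0.9<q<1.1$, with minima at $q=0.916$ and $1.0915$. Gresnigt and Gillard
\cite{GG} deformed flavour alone and found minima at $q=1.332$ and $0.781$
(their parameter is our $q^2$). They left open the restoration of statistics by
further deformations. We know of no sharper determination for these wave
functions. A separate line of work fits mass sum rules with a complex $q$
\cite{GA,GR}, and we do not treat it here.

The moments in \cite{KT} were calculated for spin up. When spin is deformed,
however, the spin-down state is no longer a rotated copy of the spin-up state.
We show that the two quarks of equal flavour have different spin correlations in
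the two states. The ordinary contact interaction between quark magnetic moments
\cite{DGG,I} turns this difference into a level splitting. It is of second order
in $q-1$, like the shift of the moments, but it has to be compared with
precession frequencies of some tens of hertz. The result is
\begin{equation}\label{main}
|q-1|<4\times10^{-9},
\end{equation}
an interval more than $10^7$ times narrower than that of \cite{KT}. The
quark-model assumptions behind it are listed in Sec.~3. Testing isotropy with
spin levels is the idea of Hughes and Drever \cite{HD}. A related effect, the
bias of local spin measurements on a deformed two-particle singlet, has been
studied in \cite{ACK}.

In Sec.~2 we determine the allowed braid matrices and construct the four nucleon
states. In Sec.~3 we calculate the magnetic moments, the splitting and the vector
coupling, and compare them with experiment. Sec.~4 discusses the scope of the
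limits.

\section{Quantum Groups}

Nucleons contain only $u$ and $d$ quarks, so we need only the $SU_q(2)$
subalgebra of flavour $SU_q(3)$, which has the same $q$. On several quarks the
quantum group commutes with the braid matrices \cite{J}, and its multiplets can
be found from them. We allow a somewhat larger class of braid matrices than
\cite{KT}.

Let $\alpha,\beta$ stand for $u,d$ or for $\up,\dn$. Let $B$ be a Hermitian
matrix on two quarks which fixes $\alpha\alpha$ and $\beta\beta$, and which has
eigenvalues $1$ and $-r<0$ on the span of $\alpha\beta$ and $\beta\alpha$. Then
$B=1-(1+r)\Pi$, where $\Pi$ projects on a deformed singlet
$\cos\theta\,\alpha\beta-e^{i\varphi}\sin\theta\,\beta\alpha$. An index $i=1,2$
will mean that an operator acts on quarks $i$ and $i+1$. With
$\tau=\cos^2\theta\sin^2\theta$ one has $\Pi_1\Pi_2\Pi_1=\tau\Pi_1$ and
$\Pi_2\Pi_1\Pi_2=\tau\Pi_2$, so that
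\begin{equation}
B_1B_2B_1-B_2B_1B_2=(1+r)\,[\,r-(1+r)^2\tau\,]\,(\Pi_1-\Pi_2).
\end{equation}
The braid relation therefore holds exactly when $\tan^2\theta=r^{\pm1}$. These
solutions are the standard matrix and its twists by a phase \cite{R}.

We take one such matrix $B^f$ for flavour and one, $B^s$, for spin. As in
\cite{KT}, all ground-state baryons are to be eigenstates of the total exchange
operators with the same eigenvalue. Their common colour and space factors only
contribute a number to this eigenvalue, whether these factors are deformed or
not. Since $u\up\,u\up\,u\up$ is fixed by $B_i^fB_i^s$, the spin-flavour states
must satisfy
\begin{equation}\label{stat}
B_i^fB_i^s\,\psi=\psi,\qquad i=1,2.
\end{equation}
On the subspaces $(\Pi_i^f,\Pi_i^s)=(0,0),(1,0),(0,1),(1,1)$ this operator equals
$1$, $-r_f$, $-r_s$, $r_fr_s$. If $r_fr_s\ne1$, every solution has
$\Pi_1^f\psi=\Pi_2^f\psi=0$. It is then totally $q$-symmetric in flavour, and
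there is no nucleon. Hence $r_fr_s=1$. This is the matching of spin and flavour
used in \cite{KT}, and a deformation of colour cannot replace it.
Equation (\ref{stat}) now reads
\begin{equation}\label{proj}
\Pi_i^f\psi=\Pi_i^s\psi,\qquad i=1,2.
\end{equation}
We call the axis to which $\up,\dn$ refer the deformation axis. After reversing
it if necessary, the two singlets are proportional to
\begin{equation}\label{sing}
q\,ud-e^{i\chi}du,\qquad \up\dn-q\,e^{i\varphi}\dn\up,\qquad q>0.
\end{equation}
The model of \cite{KT} has $\chi=\varphi=0$. We shall write
\begin{equation}
D=1+q^2+q^4,\qquad x=(q-q^{-1})^2 .
\end{equation}

First let $\chi=\varphi=0$. A nucleon with spin up is described by a $3\times3$
matrix $M_{kl}$. Here $k$ is the position of the odd quark ($d$ in the proton,
$u$ in the neutron) and $l$ is the position of the spin $\dn$. Define
\begin{equation}
\begin{array}{lll}
a_1=(q,-1,0),& a_2=(0,q,-1),& v=(1,q,q^2),\\
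a_1'=(1,-q,0),& a_2'=(0,1,-q).&
\end{array}
\end{equation}
By (\ref{sing}), $\Pi_i^s$ projects on $a_i$. Likewise $\Pi_i^f$ projects on
$f_i$, where $f_i=a_i'$ for the proton and $f_i=a_i$ for the neutron. Thus
(\ref{proj}) says $f_if_i^TM=Ma_ia_i^T$, which is equivalent to
\begin{equation}\label{int}
Ma_i=\lambda_if_i,\qquad M^Tf_i=\lambda_ia_i .
\end{equation}
Since $f_1\cdot f_2=a_1\cdot a_2=-q$, evaluating $f_1^TMa_2$ in two ways gives
$\lambda_1=\lambda_2$. The vector $v$ is orthogonal to $a_1$ and $a_2$ and is the
state of $q$-spin $3/2$, so a nucleon has $Mv=0$. These conditions fix $M$ up to
a factor. For $\lambda_i=D$ the solutions, as substitution shows, are
\begin{equation}\label{Mp}
M_p=\begin{pmatrix}
q+q^3&-1&-q\\ -q^4&q+q^3&-1\\ -q^3&-q^4&q+q^3
\end{pmatrix},
\end{equation}
\begin{equation}\label{Mn}
M_n=\begin{pmatrix}
q^2+q^4&-q&-q^2\\ -q&1+q^4&-q^3\\ -q^2&-q^3&1+q^2
\end{pmatrix}.
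\end{equation}
They agree with the states tabulated in \cite{KT}.\footnote{In the expanded
proton state printed there, the coefficient of $u\up\,u\dn\,d\up$ should be
$-q^4$.} From (\ref{int}) and $Mv=0$,
\begin{equation}\label{dens}
M_p^TM_p=M_n^TM_n=D^2\,(1-vv^T/D).
\end{equation}
So both states have squared norm $2D^2$, and they have the same spin density
matrix.

To restore $\varphi$, multiply each spin word by $e^{i\varphi}$ once for every
pair of positions in which $\dn$ precedes $\up$. This unitary map takes the
projectors with $\varphi=0$ to those of (\ref{sing}). It multiplies column $l$ of
$M$ by $e^{i(3-l)\varphi}$. In the same way $\chi$ multiplies each row by a
phase, and so drops out of every observable diagonal in flavour.

Finally, let $C$ be the unitary operator which reverses the order of the quarks
and interchanges $u\leftrightarrow d$ and $\up\leftrightarrow\dn$. It preserves
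both singlets (\ref{sing}), so it interchanges $\Pi_1$ and $\Pi_2$ in each space.
Up to phases, the spin-down states are therefore
\begin{equation}\label{C}
|p\dn\rangle=C\,|n\up\rangle,\qquad |n\dn\rangle=C\,|p\up\rangle .
\end{equation}
The spin-down proton has the internal structure of the spin-up neutron. For
$q\ne1$ this differs from the structure of the spin-up proton (Table 1).

\section{Phenomenological Calculations}

As in \cite{KT,GG}, a quark of flavour $a$ carries the ordinary magnetic moment
$\mu_a\vec\sigma$, and the moment of a baryon is the sum over its quarks.

We begin by showing why the earlier fit preferred $q\ne1$. The polarization of
the odd quark is $1-\sum_kM_{kk}^2/D^2$. For (\ref{Mp}) and (\ref{Mn}) it equals
\begin{equation}
s_1=\frac{x^2+3x-3}{(3+x)^2},\qquad s_2=-\frac{1+x}{3+x},
\end{equation}
respectively. With $\mu_u=-2\mu_d$, the ratio of the spin-up expectation values
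of the proton and neutron moments is $(3s_1-2)/(1-3s_2)$. At $q=1.0915$ this is
$-1.4599$, which is the measured $\mu_p/\mu_n$.

A resonance experiment, however, measures the difference of two levels. For a
field along the deformation axis, the observed moment is half the difference of
the spin-up and spin-down expectation values. By (\ref{C}),
\begin{equation}
\mu_p=(1-s)\mu_u+s\mu_d,\qquad \mu_n=(1-s)\mu_d+s\mu_u,
\end{equation}
where
\begin{equation}
s=\frac{s_1+s_2}{2}=-\frac{6+x}{2(3+x)^2}.
\end{equation}
This increases with $x$ from $-1/3$ towards $0$. For $\mu_u=-2\mu_d$ it follows
that
\begin{equation}\label{ratio}
\frac{\mu_p}{\mu_n}=-1-\frac1{1-3s}\le-\frac32,
\end{equation}
with equality only at $q=1$. Every deformation thus moves the observable ratio
away from experiment.

\medskip
Now we turn to the levels in zero field. We make the following assumptions.
\begin{itemize}
\item[(i)] The binding Hamiltonian has the deformed symmetry, so that the two spin
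states of a nucleon are degenerate eigenstates. The spatial wave function is a
symmetric $S$-wave.
\item[(ii)] The quark mass difference and the usual two-body Fermi--Breit terms
\cite{DGG,I} are included in first-order perturbation theory.
\end{itemize}
The tensor and spin-orbit terms average to zero in an $S$-wave. The
spin-independent terms depend only on the flavour content. What remains is
\begin{equation}\label{V}
V=\sum_{i<j}c_{ij}\;\vec\sigma_i\cdot\vec\sigma_j ,
\end{equation}
where for a pair of flavours $a,b$, with charges $e_a,e_b$ and masses $m_a,m_b$,
\begin{equation}\label{c}
c_{ab}=\frac{2\pi\rho_0}{3m_am_b}\Big(\frac23\alpha_s-\alpha\,e_ae_b\Big).
\end{equation}
Here $\rho_0=\langle\delta^3(\vec r_1-\vec r_2)\rangle$. The term in $\alpha$ is
the interaction between the same quark moments that were used above. The gluon
term may be kept or omitted, since only an upper limit on $\alpha_s$ will be
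needed.

The operator $V$ conserves the spin component along the deformation axis, so it
is diagonal in each doublet. Let $Y=\sum_{i<j}\vec\sigma_i\cdot\vec\sigma_j$, and
let $X$ be $\vec\sigma\cdot\vec\sigma$ for the two quarks of equal flavour $a$.
Then
\begin{equation}\label{VXY}
V=c_{ud}\,Y+(c_{aa}-c_{ud})\,X .
\end{equation}
Both $X$ and $Y$ commute with $C$, because interchanging $\up$ and $\dn$ on all
quarks is a rotation up to a phase. By (\ref{dens}) and (\ref{C}),
$\langle Y\rangle$ is the same in all four states. Only $X$ can split a doublet.

We have $\langle X\rangle=1-4w$, where $w$ is the probability that the two equal
quarks form an ordinary spin singlet. If the odd quark is at $k$ and the other
two are at $l<m$, the singlet amplitude has modulus
$|M_{kl}e^{i(m-l)\varphi}-M_{km}|/(2D)$. Put
$z=|1-qe^{i\varphi}|^2$. Summing over the rows of (\ref{Mp}) and (\ref{Mn}) gives,
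for $p\up$ and $n\up$ respectively,
\begin{equation}\label{w}
\begin{split}
4D^2w_1&=(1+q^6)\,z+1+q^8-2q^4\cos2\varphi,\\
4D^2w_2&=(q^2+q^4)\,z+q^2+q^6-2q^4\cos2\varphi .
\end{split}
\end{equation}
We subtract, using
\[
1-q^2-q^4+q^6=(1-q^2)^2(1+q^2),\qquad 1-q^2-q^6+q^8=(1-q^2)^2D,
\]
and obtain
\begin{equation}\label{F}
F\equiv4(w_1-w_2)=\frac{(1-q^2)^2}{D}\left[1+\frac{(1+q^2)\,z}{D}\right]
\;\ge\;\frac{x}{3+x}.
\end{equation}
By (\ref{C}) and (\ref{VXY}), the splittings $\delta_N=E(N\up)-E(N\dn)$ are
\begin{equation}\label{split}
\delta_p=(c_{ud}-c_{uu})\,F,\qquad \delta_n=-(c_{ud}-c_{dd})\,F .
\end{equation}
These formulas hold for all $q$, $\varphi$ and $\chi$, and $F$ vanishes only at
$q=1$.

In a single splitting, the electromagnetic term might cancel against the effect
of $m_d-m_u$. We therefore use the difference
\begin{equation}\label{diff}
\delta_p-\delta_n=KF,\qquad K=2c_{ud}-c_{uu}-c_{dd}.
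\end{equation}
From (\ref{c}),
\begin{equation}\label{K}
K=\frac{2\pi\rho_0}{3}\left[\alpha\Big(\frac{2}{3m_u}+\frac1{3m_d}\Big)^2
-\frac23\alpha_s\Big(\frac1{m_u}-\frac1{m_d}\Big)^2\right],
\end{equation}
in which the gluon term is of second order in $m_d-m_u$. To bound $K$ from below
we assume the following ranges.
\begin{itemize}
\item[(iii)] The constituent masses lie between $300$ and $350$ MeV,
$|m_d-m_u|\le6$ MeV, and $0\le\alpha_s\le2$. The density $\rho(\vec r)$ of the
separation of two quarks is largest at $\vec r=0$. The r.m.s.\ distance $R$ of a
quark from the centre is at most $0.85$ fm, about the proton charge radius.
\end{itemize}
Define $L$ by $\frac{4\pi}3L^3\rho_0=1$, and let $\bar\rho$ equal $\rho_0$ for
$|\vec r\,|<L$ and zero outside. Then $(\vec r^{\,2}-L^2)(\rho-\bar\rho)\ge0$
everywhere. Integration gives $\langle\vec r^{\,2}\rangle\ge\frac35L^2$. For three
quarks $\langle\vec r^{\,2}\rangle=3R^2$, so $L\le\sqrt5\,R$ and
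$\rho_0\ge0.0347$ fm$^{-3}$. The first term of (\ref{K}) is then at least
\begin{equation}\label{K0}
\frac{2\pi\alpha\rho_0}{3\,(350\ {\rm MeV})^2}>33\ {\rm keV}.
\end{equation}
The ratio of the second term to the first is at most
$\frac23(\alpha_s/\alpha)(6/300)^2<0.074$. Hence
\begin{equation}\label{Kmin}
K>30\ {\rm keV}.
\end{equation}
This is conservative. If $\rho_0$ is instead fixed by attributing the
$\Delta$--$N$ mass difference to the gluon term, one finds
$K\simeq\alpha(M_\Delta-M_N)/4\alpha_s\simeq0.53\ {\rm MeV}/\alpha_s$.

We compare this with two measurements. Free neutrons precess at $\nu=30$ Hz in a
field $B_0=1.03\ \mu$T \cite{AF}. Protons in water precess at $\nu=4.0$ Hz in
$B_0=93$ nT \cite{KO}. We suppose only that the deformation axis is steady over a
precession period. It may have any direction, it may be tied to the applied
field, and it may differ between the two experiments.

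By (iii), the Zeeman operator has norm at most $B_0\sum_i|\mu_i|<6\mu_NB_0$,
where $\mu_N$ is the nuclear magneton. It can move each level of the doublet by
no more than this amount. For every $q$ and every orientation we thus have
\begin{equation}
|\delta|\le h\nu+12\,\mu_NB_0 .
\end{equation}
With $\mu_N/h=7.62$ Hz$/\mu$T, this gives $|\delta_n|/h<125$ Hz and
$|\delta_p|/h<13$ Hz. Equations (\ref{F}), (\ref{diff}) and (\ref{Kmin}) now yield
\begin{equation}
\frac{x}{3+x}\le F<\frac{5.8\times10^{-13}\ {\rm eV}}{3\times10^4\ {\rm eV}}
<2\times10^{-17}.
\end{equation}
Since $x\ge4\ln^2q$, we get $|\ln q|<3.9\times10^{-9}$, and (\ref{main}) follows.
No expansion about $q=1$ was made, so there is no second allowed interval. The
limit varies only as $K^{-1/2}$, and lowering (\ref{Kmin}) by a factor of $100$
would cost one order of magnitude.

More can be said if the axis is fixed relative to the stars, at an angle
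$\vartheta$ to the Earth's axis. The splitting then acts on the neutron spin as a
background field with equatorial component
$\tilde b^n_\perp=\frac12|\delta_n|\sin\vartheta$ \cite{KL}. A
$^3$He--$^{129}$Xe comagnetometer gives
$\tilde b^n_\perp<8.4\times10^{-34}$ GeV at 68\% confidence, when the nuclear
spins are assigned to the valence neutrons \cite{AL}. If $m_d\ge m_u$, both terms
of (\ref{c}) contribute to $c_{ud}-c_{dd}$ with the same sign, and the
electromagnetic one is at least a third of (\ref{K0}). So $|\delta_n|\ge
F\times11$ keV, which gives $F\sin\vartheta<1.6\times10^{-28}$ and
\begin{equation}\label{fixed}
|q-1|<\frac{1.1\times10^{-14}}{\sqrt{\sin\vartheta}} .
\end{equation}

\medskip
It remains to consider the model of \cite{GG}. It gives up (\ref{stat}) and keeps
ordinary spin, so its doublets are not split. It can be tested by the vector
coupling of neutron decay. We take the weak charge, like the magnetic moment, to
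be the ordinary sum over quarks, $T=\sum_i\tau_i^+$.

The nucleon is $(\phi_{MS}\xi_{MS}+\phi_{MA}\xi_{MA})/\sqrt2$, where the $\phi$'s
are the deformed flavour functions with $\chi=0$. The spin functions $\xi$ are
orthonormal and common to proton and neutron. For the neutron,
$\phi_{MA}\propto a_1$ and $\phi_{MS}\propto qa_1+(1+q^2)a_2$. The proton
functions follow by $a_i\to-a_i'$, which by (\ref{int}) is the map $-M_p/D$. In
the basis of odd-quark positions, $T_{kl}=1-\delta_{kl}$. Therefore
\begin{equation}\label{gV}
g_V=\langle p|T|n\rangle=-\frac{{\rm Tr}\,(M_p^TT)}{2D}
=\frac{2+q+q^3+2q^4}{2D}=1+\frac{q(1-q)^2}{2D},
\end{equation}
whatever the spin functions are. The correction is of second order in the isospin
breaking, as expected from \cite{BS}, and it is positive.

The neutron lifetime and decay asymmetry determine $g_VV_{ud}$. From the most
precise experiments, Ref.~\cite{CC} obtains $0.97413(43)$. It also gives
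$V_{us}/V_{ud}=0.23108(51)$ from leptonic meson decays, which we take over
unchanged. With unitarity of the quark mixing matrix this means
$V_{ud}=0.97432(11)$, so that
\begin{equation}
g_V=0.99981(46).
\end{equation}
At two standard deviations $g_V-1<7.3\times10^{-4}$. In terms of $t=q+q^{-1}$ we
have $g_V-1=(t-2)/[2(t^2-1)]$, which rises up to $t=2+\sqrt3$ and then falls. It
equals $8.1\times10^{-4}$ at $|\ln q|=0.07$ and $4.9\times10^{-3}$ at $q=100$.
Within the range $10^{-2}\le q\le10^2$ we conclude that
\begin{equation}\label{flav}
|\ln q|<0.07 .
\end{equation}
The two minima of \cite{GG} have $g_V=1.0124$ and $1.0094$, and both are excluded
by more than twenty standard deviations. With the world-average value
$0.97441(88)$ of \cite{CC}, the limit becomes $|\ln q|<0.11$, and both minima are
still excluded by ten standard deviations.

\section{Discussions}

The limits are collected in Table 2. Braid statistics passes a deformation of
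flavour on to spin, the deformed spin singles out an axis, and the magnetic
energy of the quarks depends on the orientation of the nucleon along that axis.
At the value $q=1.0915$, Eq.~(\ref{diff}) would give
$\delta_p-\delta_n>300$ eV, whereas experiment allows less than $10^{-12}$ eV.
Within (\ref{main}), the moments calculated above differ from their undeformed
values by less than $10^{-16}\mu_N$. A deformation of this kind therefore cannot
account for any observed discrepancy of the quark model. The same holds for the
completion proposed in \cite{GG}: restoring the statistics with braid matrices of
the class in Sec.~2 leads back to (\ref{main}).

The strong limits (\ref{main}) and (\ref{fixed}) require Hermitian braid matrices,
the statistics (\ref{stat}) and the assumptions (i)--(iii). Without (\ref{stat})
we have only the much weaker limit (\ref{flav}). All our limits refer to ordinary
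quark currents acting on deformed states, which is the source of the
$q$-dependence in \cite{KT,GG}. One may instead deform the observables together
with the states, in the spirit of \cite{FS}. If both are transformed by the same
unitary map, the static parameters do not depend on $q$ at all and cannot be used
to determine it.

\begin{table}[ht]
\caption{The four nucleon states. The polarization of the odd quark is taken
along the nucleon spin, and $w_1,w_2$ are given in (\ref{w}).}
\begin{center}
\begin{tabular}{lccc}\hline
State & Amplitudes & Odd-quark polarization & $\langle X\rangle$\\ \hline
$|p\up\rangle$ & $M_p$ & $s_1$ & $1-4w_1$\\
$|p\dn\rangle$ & $CM_n$ & $s_2$ & $1-4w_2$\\
$|n\up\rangle$ & $M_n$ & $s_2$ & $1-4w_2$\\
$|n\dn\rangle$ & $CM_p$ & $s_1$ & $1-4w_1$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]
\caption{Determinations of the deformation parameter.}
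\begin{center}
\small
\begin{tabular}{lll}\hline
Deformed spaces & Earlier result & This work\\ \hline
Spin and flavour, any axis & $0.9<q<1.1$ \cite{KT} & $|q-1|<4\times10^{-9}$\\
Spin and flavour, fixed axis & --- &
$|q-1|<1.1\times10^{-14}/\sqrt{\sin\vartheta}$\\
Flavour only & $q=1.332,\ 0.781$ \cite{GG} & $|\ln q|<0.07$\\ \hline
\end{tabular}
\end{center}
\end{table}

\clearpage
\begin{thebibliography}{99}
\bibitem{D} V. G. Drinfeld, ``Quantum Groups'', Proc. Int. Congr. Math.
(Berkeley, 1986), p.~798.
\bibitem{J} M. Jimbo, Lett. Math. Phys. 11 (1986) 247.
\bibitem{KT} F. Kazemi Tabatabaei, ``Static Parameters of Hadrons and Quantum
Groups'', hep-ph/9508289.
\bibitem{GG} N. G. Gresnigt and A. B. Gillard, ``Magnetic moments of octet
baryons with deformed $U_q(su(3))$ flavor symmetry'', arXiv:1703.08499.
\bibitem{GA} A. M. Gavrilik, Nucl. Phys. B Proc. Suppl. 102 (2001) 298.
\bibitem{GR} N. G. Gresnigt, Eur. Phys. J. A 52 (2016) 321, arXiv:1607.01632.
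\bibitem{DGG} A. De R\'ujula, H. Georgi and S. L. Glashow, Phys. Rev. D 12 (1975)
147.
\bibitem{I} N. Isgur, Phys. Rev. D 21 (1980) 779.
\bibitem{HD} V. W. Hughes, H. G. Robinson and V. Beltran-Lopez, Phys. Rev. Lett. 4
(1960) 342; R. W. P. Drever, Phil. Mag. 6 (1961) 683.
\bibitem{ACK} M. Arzano, G. Chirco and J. Kowalski-Glikman, ``Bias in Local Spin
Measurements from Deformed Symmetries'', arXiv:2603.08618.
\bibitem{R} N. Reshetikhin, Lett. Math. Phys. 20 (1990) 331.
\bibitem{AF} S. Afach et al., Phys. Lett. B 739 (2014) 128, arXiv:1410.8259.
\bibitem{KO} R. K\"orber et al., Appl. Phys. Lett. 91 (2007) 142501.
\bibitem{KL} V. A. Kosteleck\'y and C. D. Lane, Phys. Rev. D 60 (1999) 116010.
\bibitem{AL} F. Allmendinger et al., Phys. Rev. Lett. 112 (2014) 110801; see also
arXiv:1607.06719.
\bibitem{BS} R. E. Behrends and A. Sirlin, Phys. Rev. Lett. 4 (1960) 186.
\bibitem{CC} V. Cirigliano, A. Crivellin, M. Hoferichter and M. Moulson, Phys.
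Lett. B 838 (2023) 137748, arXiv:2208.11707.
\bibitem{FS} G. Fiore and P. Schupp, Nucl. Phys. B 470 (1996) 211.
\end{thebibliography}

\end{document}
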